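\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{Exact solution for the anisotropic Boltzmann transport of atomic matter waves\\ in three-dimensional speckle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the transport equation of slow atoms in a three-dimensional laser speckle, with the scattering treated in the first Born approximation. For the $\mathrm{sinc}^2$ speckle of correlation length $\xi$ and every wavenumber $k\le1/\xi$, this equation has a hidden Lorentz symmetry. We use it to sum the ladder series in closed form, to find all the discrete relaxation modes, and to obtain the density profile at all distances and times, from the ballistic to the diffusive regime. For an arbitrary illumination geometry we obtain the low-energy diffusion tensor, which was previously computed numerically. Its inverse is proportional to the inertia tensor of the squared angular distribution of the light. In the same limit the scattering time is independent of direction and the mean anisotropy factor is $1/3$ in every geometry. Our formulas reproduce the published numerical anisotropy of a single Gaussian speckle.
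\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in laser speckle make it possible to follow a wave through a disordered medium whose statistics are known \cite{Shapiro12}. Experiments have measured the elastic scattering time \cite{Richard}, observed three-dimensional (3D) localization \cite{Kondov,Jend}, and recently resolved the Anderson transition in energy \cite{Yu,Banon}. The theory starts from incoherent multiple scattering, described by the ladder diagrams or equivalently by a Boltzmann equation. Weak localization is then calculated from the solution of this equation \cite{WB,Kuhn}.

In a 3D speckle the correlations decay only as $1/R^2$, so that scattering remains anisotropic however slow the atoms are. For the statistically isotropic $\mathrm{sinc}^2$ speckle, Kuhn \textit{et al.} \cite{Kuhn} obtained the scattering time $\tau_s$, the anisotropy factor $\langle\cos\theta\rangle=1/3$ and the diffusion constant $D_B$ for $k\xi\le1$ in the first Born approximation (FBA). Yedjour and Boudjem\^aa \cite{YB} studied the same quantities numerically and reported $\langle\cos\theta\rangle=0.45$ at low momenta. Piraud \textit{et al.} \cite{Piraud12,Piraud13} treated the elongated and crossed speckles used in experiments. They showed that the diffusion tensor is linear in energy at low energy, and computed it by diagonalizing the scattering operator numerically. These transport coefficients give the density only through the diffusion approximation, which fails at short times and in the wings of the cloud.

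Going beyond that approximation is an old problem of transport theory. Closed-form propagators are known for the one-dimensional telegraph process \cite{Kac}, for isotropic scattering in two and four dimensions \cite{Paasschens}, and for 3D flights with modified free-path statistics \cite{Garra}. For anisotropic scattering in 3D, the usual methods expand in spherical harmonics or singular eigenfunctions and determine the eigenvalues numerically \cite{Mika,Panasyuk,Machida}. Very recently, the hydrodynamic gradient expansion was resummed for a general elastic kernel within its domain of convergence \cite{Gavassino}.

In this paper we show that the long-range correlations of the speckle make its Boltzmann equation solvable. First, a slow atom is scattered as if it were reflected by randomly oriented mirrors whose distribution does not depend on its direction. This gives the diffusion tensor for any illumination, Eq.~(\ref{inertia}). Second, for the $\mathrm{sinc}^2$ speckle of Refs.~\cite{Kuhn,YB}, a Lorentz transformation of the directions removes the streaming term. This gives the angle-resolved Green function (\ref{green}), the discrete spectrum (\ref{modes}) and the space-time density (\ref{density}), with no expansion in gradients or angular moments. To our knowledge these four formulas are new.

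The tools are classical. Writing a collision as a reflection is standard in kinetic theory, and the closure of moments below resembles that for Maxwell molecules \cite{Villani}. The conformal covariance of power-law kernels on a sphere goes back to Fock's treatment of hydrogen \cite{Fock} and is central to Ref.~\cite{Lieb}.

Section \ref{Mod} sets up the transport equation. Section \ref{Ten} deals with a general illumination. Sections \ref{Lad} and \ref{Den} solve the $\mathrm{sinc}^2$ case in Fourier space and in real space. Section \ref{Conc} contains our conclusions.

\section{Model}\label{Mod}

We take noninteracting atoms of mass $m$, wave vector $k\bn$, speed $v=\hbar k/m$ and energy $\varepsilon_k$ in the potential $U=U_0(|\mathcal E|^2-1)$. Here $\mathcal E$ is a scalar circular Gaussian field of wavenumber $1/\xi$. Integrals over unit vectors are normalized, $\int d\bn\equiv\int d\Omega/4\pi$, and $(f,g)=\int d\bn\,f^*g$. The correlation function of the potential is
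\begin{equation}\label{corr}
C(\bR)=U_0^2\left|\int d\bu\,I(\bu)\,e^{i\bu\cdot\bR/\xi}\right|^2,\qquad\int d\bu\,I(\bu)=1,
\end{equation}
where $I\ge0$ is the angular distribution of the light. We assume that $I$ is bounded and continuous outside a set of zero area, so that sharp apertures are allowed. The choice $I=1$ gives $C=U_0^2\,\mathrm{sinc}^2(R/\xi)$.

In the FBA the scattering rate into $d\Omega'$ is $mk\,\tilde C(k\bn-k\bn')\,d\Omega'/(4\pi^2\hbar^3)$, with $\tilde C(\bp)=\int d^3R\,C(\bR)e^{-i\bp\cdot\bR}$. The averaged phase-space density at fixed energy obeys
\begin{equation}\label{boltz}
(\partial_t+v\bn\cdot\nabla)f=-Lf,\qquad
Lf(\bn)=\int d\bn'\,\frac{A(k\bn-k\bn')}{|\bn-\bn'|}\,[f(\bn)-f(\bn')],
\end{equation}
where $A(\bp)=mp\,\tilde C(\bp)/(\pi\hbar^3)$ is even and nonnegative. The diffusion tensor is
\begin{equation}\label{GK}
D_{ij}=v^2(n_i,L^{-1}n_j).
\end{equation}
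Equation (\ref{boltz}) is the on-shell ladder approximation of Refs.~\cite{Kuhn,Piraud12}, and ``exact'' below always refers to its solution. It applies to weak scattering and to distances large compared with $1/k$. For the $\mathrm{sinc}^2$ speckle we are concerned with the window
\begin{equation}\label{window}
U_0^2/\varepsilon_\xi\ll\varepsilon_k\le\varepsilon_\xi,\qquad\varepsilon_\xi=\hbar^2/(2m\xi^2).
\end{equation}
Likewise, the limit $k\to0$ describes wavelengths large compared with the speckle grains, in a disorder weak enough for Eq.~(\ref{boltz}) to hold.

From Eq.~(\ref{corr}), $\tilde C(\bp)=(2\pi\xi)^3U_0^2\int d\bu\,d\bu'\,I(\bu)I(\bu')\,\delta(\xi\bp-\bu+\bu')$. Put $\bp=p\be$ with $|\be|=1$. The $\bu'$ integral leaves the factor $\delta(\bu\cdot\be-\xi p/2)/(4\pi\xi p)$, and hence
\begin{equation}\label{A}
A(p\be)=\gamma\,\Theta(2-p\xi)\oint\frac{d\varphi}{2\pi}\,I(\bu_+)I(\bu_-),\qquad
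\gamma=\frac{\pi U_0^2}{2\hbar\varepsilon_\xi}.
\end{equation}
Here $\bu_\pm=\sqrt{1-p^2\xi^2/4}\;\bu_\varphi\pm p\xi\be/2$, and $\bu_\varphi$ runs over the great circle orthogonal to $\be$.

We now write the outgoing direction as a mirror image, $\bn'=\mathcal R_\be\bn\equiv\bn-2(\bn\cdot\be)\be$. If $\psi<\pi/2$ is the angle between $\bn$ and $\be$, the scattering angle is $\theta=\pi-2\psi$. Therefore $d\Omega'=4\cos\psi\,d\Omega_\be$ and $|\bn-\bn'|=2\cos\psi$, so the Jacobian cancels the denominator in Eq.~(\ref{boltz}). Since $\be$ and $-\be$ define the same mirror,
\begin{equation}\label{mirror}
Lf(\bn)=\int d\be\;A\big(2k(\bn\cdot\be)\be\big)\,[f(\bn)-f(\mathcal R_\be\bn)].
\end{equation}
The weight is unchanged under $\bn\to\mathcal R_\be\bn$, which gives
\begin{equation}\label{form}
(f,Lf)=\frac12\int d\be\,d\bn\;A\big(2k(\bn\cdot\be)\be\big)\,|f(\bn)-f(\mathcal R_\be\bn)|^2 .
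\end{equation}

\section{Anisotropy factor and diffusion tensor}\label{Ten}

For almost every $\be$, almost every point of the circle $\bu_\varphi$ is a point of continuity of $I$. By dominated convergence, $A(p\be)$ then tends to
\begin{equation}\label{a}
a(\be)=\gamma\oint\frac{d\varphi}{2\pi}\,I(\bu_\varphi)^2
\end{equation}
as $p\to0$. Let $L_0$ be the operator (\ref{mirror}) with $A$ replaced by $a(\be)$. Its weight does not contain $\bn$. The total scattering rate is thus the same in all directions, and because reflections are linear maps, $L_0$ sends linear functions of $\bn$ to linear functions:
\begin{equation}\label{Gamma}
\frac1{\tau_s}=\int d\be\,a(\be),\qquad L_0\bn=\Gamma\bn,\qquad\Gamma=2\int d\be\,a(\be)\,\be\be^T .
\end{equation}
The matrix $\Gamma$ is positive definite, since $a>0$ on a set of positive area. Equation (\ref{GK}) with $L_0$ in place of $L$ gives
\begin{equation}\label{D0}
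D=\frac{v^2}{3}\,\Gamma^{-1}.
\end{equation}

Let us verify that this is the true limit of $D/v^2$ as $k\to0$. Each reflection acts unitarily, so
\[
\|L-L_0\|\le2\int d\be\,\sup_{0<p\le2k}|A(p\be)-a(\be)|\longrightarrow0 .
\]
It remains to show that $L_0$ has a bounded inverse on functions of zero mean. The operator $1/\tau_s-L_0$ has a weakly singular kernel and is compact, so it suffices to find the null space. By Eq.~(\ref{form}), a null function is invariant under reflections whose normals fill a set of positive area. Its symmetry group is a closed subgroup of $O(3)$. The mirror normals of a proper closed subgroup form a finite set or lie on one great circle and its poles. The group is therefore $O(3)$ and the function is constant, as required. This argument uses only that $A$ is bounded and has a nonzero radial limit $a$.

To evaluate Eq.~(\ref{Gamma}) we insert Eq.~(\ref{a}). The invariant measure on orthonormal pairs $(\be,\bu)$ is symmetric in its two arguments, and the average of $\be\be^T$ over $\be\perp\bu$ is $(1-\bu\bu^T)/2$. We obtain
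\begin{equation}\label{inertia}
\frac1{\tau_s}=\gamma\int d\bu\,I(\bu)^2,\qquad
D^{-1}=\frac{3\gamma}{v^2}\int d\bu\,I(\bu)^2\,(1-\bu\bu^T).
\end{equation}
The last integral is the inertia tensor of a unit sphere carrying the mass density $I^2$.

Let $Q=\int d\bu\,I^2\bu\bu^T/\int d\bu\,I^2$. This matrix is positive definite and has unit trace. The mean direction after one scattering is $(1-\tau_s\Gamma)\bn=Q\bn$, so the anisotropy factor for incidence along $\bn$ satisfies
\begin{equation}\label{third}
\langle\cos\theta\rangle_\bn=\bn\cdot Q\bn,\qquad\int d\bn\,\langle\cos\theta\rangle_\bn=\frac13 .
\end{equation}
The value found in Ref.~\cite{Kuhn} for $I=1$ is thus universal. In particular, the value $0.45$ of Ref.~\cite{YB} cannot be the low-momentum limit of the on-shell FBA.

The principal diffusion constants are $D_i=v^2\tau_s/[3(1-Q_i)]$, and they obey
\begin{equation}\label{sum}
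\frac1{D_1}+\frac1{D_2}+\frac1{D_3}=\frac{6}{v^2\tau_s},\qquad D_i>\frac{v^2\tau_s}{3}.
\end{equation}
There is no other constraint on $D_i/(v^2\tau_s)$, because three narrow orthogonal beams of adjustable intensity produce any positive $Q_i$ of unit sum. At most one $Q_i$ can reach $1/2$. The largest diffusion constant can therefore exceed the others by any factor, whereas the two smaller ones always differ by less than a factor of two.

As a first example, consider a uniformly filled cone whose half-angle has cosine $c$. Then $I=2/(1-c)$ inside the cone and $Q_\parallel=(1+c+c^2)/3$. At any numerical aperture,
\begin{equation}
\tau_s=\frac{1-c}{2\gamma},\qquad
D_\parallel=\frac{v^2}{2\gamma(2+c)},\qquad
D_\perp=\frac{v^2(1-c)}{\gamma(4+c+c^2)} .
\end{equation}
For $c=-1$ we recover $\tau_s=1/\gamma$ and $D_B=v^2\tau_s/2$ \cite{Kuhn}.

The second example is the paraxial Gaussian speckle of Ref.~\cite{Piraud12}, with correlation lengths $\sigma_\perp$ and $\sigma_\parallel$. If $\vartheta$ is the angle between $\be$ and the beam and $\chi=\sigma_\parallel/2\sigma_\perp$, its power spectrum corresponds to
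\begin{equation}\label{gauss}
A(p\be)=\frac{\sqrt\pi\,mU_0^2\sigma_\perp\sigma_\parallel}{\hbar^3}\,
\frac{e^{-\chi^2\cot^2\vartheta}}{\sin\vartheta}\;e^{-(p\sigma_\perp\sin\vartheta)^2/4}.
\end{equation}
This is bounded, so Eq.~(\ref{D0}) applies. With $x=\cot\vartheta$, the mean of $\cos^2\vartheta$ under the weight $a$ is $\nu=1-j_2/j_1$, where $j_N=\int_0^\infty dx\,e^{-\chi^2x^2}(1+x^2)^{-N}$. One has $j_1=(\pi/2)e^{\chi^2}\mathrm{erfc}\,\chi$, and integration by parts gives $2j_2=\sqrt\pi\chi+(1-2\chi^2)j_1$. Hence
\begin{equation}\label{nu}
D_\parallel=\frac{v^2\tau_s}{6\nu},\qquad D_\perp=\frac{v^2\tau_s}{3(1-\nu)},\qquad
\nu=\frac12+\chi^2-\frac{\chi\,e^{-\chi^2}}{\sqrt\pi\,\mathrm{erfc}\,\chi}.
\end{equation}
For $\sigma_\parallel/\sigma_\perp=5.8$ this yields $\nu\simeq0.0469$ and $D_\parallel/D_\perp\simeq10.2$. The numerical diagonalization of Ref.~\cite{Piraud12} gave about $10$. The direction dependence of $\tau_s$ found there must vanish as $k\to0$, by Eq.~(\ref{Gamma}).

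The solution also controls finite energies. The variational estimate with a linear trial function \cite{Ziman} is, from Eq.~(\ref{form}),
\[
D_{\rm var}=\frac{v^2}{3}\Gamma_k^{-1},\qquad
(\Gamma_k)_{ij}=3(n_i,Ln_j)=6\int d\be\,e_ie_j\int_0^1dx\,x^2A(2kx\be).
\]
Suppose that $c_-a(\be)\le A(p\be)\le c_+a(\be)$ for $p\le2k$, with $c_->0$. By Eq.~(\ref{form}), the operator $Y=L_0^{-1/2}LL_0^{-1/2}$ on functions of zero mean lies between $c_-$ and $c_+$, so that $c_+c_-Y^{-1}\le c_++c_--Y$. Let $\Pi$ project on linear functions. On its range,
\[
(\Pi Y\Pi)^{-1}\le\Pi Y^{-1}\Pi\le\frac{c_++c_--\Pi Y\Pi}{c_+c_-}\le\frac{(c_++c_-)^2}{4c_+c_-}\,(\Pi Y\Pi)^{-1}.
\]
The outer bounds are the matrix Cauchy--Schwarz and Kantorovich inequalities \cite{MO}. Since $\Pi$ commutes with $L_0$ by Eq.~(\ref{Gamma}), multiplying on both sides by $L_0^{-1/2}$ gives
\begin{equation}\label{bracket}
D_{\rm var}\le D\le\frac{(c_++c_-)^2}{4c_+c_-}\,D_{\rm var}.
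\end{equation}
For the speckle (\ref{gauss}) we may take $c_+=1$ and $c_-=e^{-k^2\sigma_\perp^2}$, and the factor becomes $\cosh^2(k^2\sigma_\perp^2/2)$. This fixes $D$ to within $1.6\%$ for $k\sigma_\perp\le1/2$, whatever the elongation.

\section{Ladder sum and relaxation modes}\label{Lad}

From now on $I=1$ and $k\xi\le1$. Equation (\ref{A}) gives $A=\gamma$ for every allowed momentum transfer, so no low-energy limit is needed. We measure time in units of $\tau_s=1/\gamma$ and length in units of $\ell_s=v\tau_s$, and write $\mathbf r=\bR/\ell_s$. Equation (\ref{boltz}) becomes
\begin{equation}\label{rte}
(\partial_t+\bn\cdot\nabla+1)f=Kf,\qquad Kf(\bn)=\int d\bn'\,\frac{f(\bn')}{|\bn-\bn'|}.
\end{equation}
By the multipole expansion, $K$ acts on spherical harmonics of degree $l$ with the eigenvalue
\[
\lambda_l=\frac1{2l+1}.
\]
We take a Fourier transform in space (variable $\mathbf q$) and a Laplace transform in time (variable $z$). With $w=z+1$, $\mu=\bn\cdot\hat{\mathbf q}$ and $\kappa=-iq$, the Green operator is
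\[
G=(\Delta-K)^{-1},\qquad\Delta=w-\kappa\mu .
\]
We first calculate it for real $w>1$ and real $\kappa$ with $|\kappa|<w-1$, and then continue in $\kappa$.

Consider the aberration of directions produced by a Lorentz boost of velocity $\beta\in(-1,1)$ along $\hat{\mathbf q}$,
\begin{equation}\label{boost}
\bn_\beta=\eta\,\bn_\perp+\mu_\beta\,\hat{\mathbf q},\qquad
\mu_\beta=\frac{\mu-\beta}{1-\beta\mu},\qquad
\eta=\frac{\sqrt{1-\beta^2}}{1-\beta\mu}.
\end{equation}
Direct calculation of $d\mu_\beta/d\mu$ and of $1-\bn_\beta\cdot\bn'_\beta$ gives
\begin{equation}\label{conf}
d\bn_\beta=\eta^2d\bn,\qquad|\bn_\beta-\bn_\beta'|^2=\eta\eta'\,|\bn-\bn'|^2,
\end{equation}
where primes denote evaluation at $\bn'$. The first identity says that $Wh(\bn)=\eta\,h(\bn_\beta)$ is unitary. Conjugation by $W$ turns a kernel $T(\bn,\bn')$ into $\eta\eta'\,T(\bn_\beta,\bn'_\beta)$. The second identity therefore says that
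\begin{equation}\label{cov}
WKW^\dagger=\eta^{1/2}K\eta^{1/2}.
\end{equation}
Now choose $\beta=\kappa/w$ and set $M=\sqrt{w^2-\kappa^2}$. Then $\Delta=M/\eta$, and $\Delta-K=\eta^{-1/2}(M-\eta^{1/2}K\eta^{1/2})\eta^{-1/2}$. Using Eq.~(\ref{cov}) we find
\begin{equation}\label{key}
G=\eta^{1/2}\,W\,(M-K)^{-1}\,W^\dagger\,\eta^{1/2}.
\end{equation}
The spatially inhomogeneous problem has been reduced to the homogeneous one. The reduction works because the kernel is precisely the first inverse power of $|\bn-\bn'|$, that is, because the correlations decay as $1/R^2$.

To make Eq.~(\ref{key}) explicit, we write $(M-K)^{-1}=M^{-1}+M^{-2}K+M^{-2}K^2(M-K)^{-1}$. By the generating function of the Legendre polynomials $P_l$, the kernel of the last term is
\[
\frac1{M^3}\sum_{l\ge0}\frac{P_l(\bn\cdot\bn')}{2l+1-1/M}
=\frac1{M^3}\int_0^1\frac{x^{-1/M}\,dx}{\sqrt{(1-x^2)^2+x^2|\bn-\bn'|^2}} .
\]
Equations (\ref{conf}) and (\ref{key}) then give the sum of the ladder series,
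\begin{equation}\label{green}
G(\bn,\bn')=\frac{\delta(\bn,\bn')}{\Delta}+\frac1{\Delta\Delta'}\left[\frac1{|\bn-\bn'|}
+\int_0^1\frac{x^{-1/M}\,dx}{\sqrt{(1-x^2)^2\Delta\Delta'+x^2M^2|\bn-\bn'|^2}}\right],
\end{equation}
with the delta function normalized to $d\bn$. The three terms describe atoms scattered zero times, once, and at least twice.

The density produced by an isotropic point source is $S=(1,G1)$. Put $y=\kappa/(w+M)$, so that $\beta=2y/(1+y^2)$ and $\eta=(1+2y\mu_\beta+y^2)/(1-y^2)$. Then
\[
(W^\dagger\eta^{1/2})(\bn_\beta)=\eta^{-1/2}=\sqrt{1-y^2}\,\sum_{l\ge0}(-y)^lP_l(\mu_\beta).
\]
Since $(P_l,P_l)=\lambda_l$, Eq.~(\ref{key}) gives $S=(1-y^2)\sum_l\lambda_ly^{2l}/(M-\lambda_l)$.

These results extend to the strip $|\mathrm{Re}\,\kappa|<w-1$. There $\mathrm{Re}\,\Delta>1=\|K\|$, so the Neumann series converges and $G$ is analytic. Also $\mathrm{Re}\,M^2>1$, which implies $\mathrm{Re}\,M>1$ and $|y|<1$. Finally, $\arg\Delta$ lies between $\arg(w-\kappa)$ and $\arg(w+\kappa)$, whose sum is $\arg M^2$. The arguments of $\Delta\Delta'$ and $M^2$ thus lie in $(-\pi,\pi)$ and differ by less than $\pi$, so the principal square root in Eq.~(\ref{green}) is analytic. We may therefore set $\kappa=-iq$. Equation (\ref{green}) holds with $\Delta=w+i\mathbf q\cdot\bn$, and
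\begin{equation}\label{S}
S(q,z)=(1+\rho^2)\sum_{l\ge0}\frac{(-\rho^2)^l}{(2l+1)M-1}
=\frac{1+\rho^2}{M-1}\;{}_2F_1\!\left(1,\frac{M-1}{2M};\frac{3M-1}{2M};-\rho^2\right),
\end{equation}
where $M=\sqrt{w^2+q^2}$ and $\rho=q/(w+M)$. Expansion in $q$ gives $S=1/z-q^2/[z^2(3z+2)]+O(q^4)$, in agreement with the known transport time $3\tau_s/2$.

Let us turn to the spectrum of the generator $K-1-iq\mu$ for $q>0$. Because $K$ is compact, the segment $-1+i[-q,q]$ is essential spectrum. Off this segment, $\beta=-iq/w$ belongs to the plane cut along $(-\infty,-1]$ and $[1,\infty)$. By the Fredholm alternative, such a $z$ is in the spectrum if and only if $w$ is an eigenvalue of $B(\beta)=(1-\beta\mu)^{-1}K$.

For real $\beta$, Eq.~(\ref{cov}) shows that $B(\beta)$ is similar to $K/\sqrt{1-\beta^2}$. Since $\mathrm{Tr}\,K^3=\sum_l\lambda_l^2$ is finite, the regularized determinant $\det_3[1-\zeta B(\beta)]$ exists and is analytic in the cut plane. Its zeros in $\zeta$ are the inverse nonzero eigenvalues, with their algebraic multiplicities \cite{Simon}. By the identity theorem it equals $\det_3[1-\zeta K/\sqrt{1-\beta^2}]$ throughout. The eigenvalue condition is therefore $w\sqrt{1+q^2/w^2}=\lambda_l$. This has a solution off the segment exactly when $q<\lambda_l$. In physical units, the complete list of discrete modes $e^{z_lt}$ is
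\begin{equation}\label{modes}
z_l(q)=-\frac1{\tau_s}\left[1-\sqrt{\frac1{(2l+1)^2}-q^2\ell_s^2}\,\right],\qquad q\ell_s<\frac1{2l+1}.
\end{equation}
Each has multiplicity $2l+1$. The eigenfunctions are $(1-\beta\mu)^{-3/2}Y_{lj}(\bn_\beta)$ with $|j|\le l$, as follows from Eq.~(\ref{cov}) by continuation in $\beta$.

The branch $l=0$ is the diffusion mode. It starts as $-D_Bq^2$, obeys the telegraph dispersion relation $z^2+2z/\tau_s+v^2q^2=0$ exactly, and ends at $q\ell_s=1$. The condition $M=1/(2l+1)$ has the form of the mass spectrum of Majorana's infinite-component wave equation \cite{Majorana}.

\section{Density profile}\label{Den}

We now invert Eq.~(\ref{S}) to find the probability density $P(r,t)$ of an atom released at the origin in a random direction. From $1+\rho^2=2M\rho/q$,
\begin{equation}\label{split}
S=\frac2q\sum_{l\ge0}(-1)^l\rho^{2l+1}\left[\lambda_l+\frac{\lambda_l^2}{M}
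+\lambda_l^3\int_0^\infty db\,e^{\lambda_lb}\,\frac{e^{-bM}}{M}\right].
\end{equation}
The first term sums to $(2/q)\arctan\rho=q^{-1}\arctan(q/w)$, the transform of the ballistic shell. For the others we use the Laplace pair (Ref.~\cite{AS}, Sec.~29.3)
\begin{equation}\label{pair}
\frac{\rho^{2l+1}e^{-bM}}{M}=\int_b^\infty dt\,e^{-wt}\left(\frac{t-b}{t+b}\right)^{l+1/2}J_{2l+1}(qX),\qquad X=\sqrt{t^2-b^2}.
\end{equation}
Bessel's integral reads $J_{2l+1}(qX)=(2/\pi)\int_0^{\pi/2}d\alpha\,\sin(qX\sin\alpha)\sin[(2l+1)\alpha]$. The substitution $r=X\sin\alpha$ turns it into
\begin{equation}\label{fourier}
\frac2qJ_{2l+1}(qX)=\int_{r<X}d^3r\,e^{-i\mathbf q\cdot\mathbf r}\,
\frac{\sin[(2l+1)\arcsin(r/X)]}{\pi^2r\sqrt{X^2-r^2}} .
\end{equation}
The integrand has $L^1$ norm at most $4X/\pi$, uniformly in $l$. Since $\sum_l\lambda_l^2$ converges, all sums and integrals may be interchanged for $w>1$.

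For the second term of Eq.~(\ref{split}) we set $b=0$ and use $\sum_l(-1)^l\lambda_l^2\sin[(2l+1)\alpha]=\pi\alpha/4$, valid for $|\alpha|\le\pi/2$. For the third we introduce $s=\sqrt{t^2-r^2}$. The condition $r<X$ becomes $b<s$, and $X^2-r^2=s^2-b^2$. With $b=s\sin\phi$,
\begin{equation}\label{Z}
\sqrt{\frac{t-b}{t+b}}\;e^{i\arcsin(r/X)}=\frac{s\cos\phi+ir}{t+s\sin\phi}\equiv Z,\qquad|Z|\le1 .
\end{equation}
Collecting the three terms, and the factor $e^{-t}$ that comes from $w=z+1$, we obtain
\begin{equation}\label{density}
P(r,t)=e^{-t}\left\{\frac{\delta(t-r)}{4\pi r^2}+\Theta(t-r)\left[\frac{\arcsin(r/t)}{4\pi rs}+F(r,t)\right]\right\},
\end{equation}
\begin{equation}\label{F}
F(r,t)=\frac1{\pi^2r}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^3}\int_0^{\pi/2}d\phi\;
\exp\left(\frac{s\sin\phi}{2l+1}\right)\mathrm{Im}\,Z^{2l+1}.
\end{equation}

As a check, the limit $q\to0$ of Eq.~(\ref{fourier}) shows that the three parts of Eq.~(\ref{density}) carry the weights $e^{-t}$, $te^{-t}$ and $1-(1+t)e^{-t}$. These are the Poisson probabilities of zero, one and at least two scatterings. The mean square radius of the second part is $t^2\int_0^{\pi/2}\alpha\sin^3\alpha\,d\alpha=7t^2/9$. This is also the value for two straight segments joined at a uniformly distributed time with $\langle\cos\theta\rangle=1/3$.

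The term $l=0$ of Eq.~(\ref{F}),
\begin{equation}\label{F0}
F_0(r,t)=\frac1{\pi^2}\int_0^{\pi/2}\frac{e^{s\sin\phi}}{t+s\sin\phi}\,d\phi ,
\end{equation}
is already accurate everywhere. Indeed, expanding the exponential in Eq.~(\ref{F}) expresses $F$ as a positive combination of the imaginary parts of
\[
T_N(Z)=\sum_{l\ge0}(-1)^l\lambda_l^NZ^{2l+1}
=\int_0^1dx\,\frac{\ln^{N-1}(1/x)}{(N-1)!}\,\frac{Z}{1+x^2Z^2},\qquad N\ge3 .
\]
Replacing every $T_N$ by $Z$ gives $F_0$. For $|Z|\le1$,
\[
\frac{1-x^2}{(1+x^2)^2}\le\frac1{\mathrm{Im}\,Z}\,\mathrm{Im}\frac{Z}{1+x^2Z^2}
=\frac{1-x^2|Z|^2}{|1+x^2Z^2|^2}\le\frac1{1-x^2}.
\]
After integration over $x$, the ratio $\mathrm{Im}\,T_N/\mathrm{Im}\,Z$ lies between $\sum_l(-1)^l\lambda_l^{N-1}$ and $\sum_l\lambda_l^N$. The lower sum is Catalan's constant for $N=3$ and exceeds $26/27$ for $N>3$. The upper sum is at most $7\zeta(3)/8$. Consequently
\begin{equation}\label{bounds}
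0.915\,F_0\le F\le1.052\,F_0\qquad\text{for all }0\le r<t .
\end{equation}

Finally, we consider large $s$. Since $|\mathrm{Im}\,Z^{2l+1}|\le(2l+1)r/t$, the terms $l\ge1$ of $F$ add up to $O(e^{s/3}/t)$. The single-scattering term in the square bracket of Eq.~(\ref{density}) is at most $1/(8ts)$. In Eq.~(\ref{F0}) we have $(t+s)/(t+s\sin\phi)=1+O(1-\sin\phi)$ uniformly. Laplace's method at $\phi=\pi/2$ then gives
\begin{equation}\label{asym}
P(r,t)=\frac{e^{-(t-s)}}{\pi^{3/2}\sqrt{2s}\,(t+s)}\left[1+O(1/s)\right],
\end{equation}
uniformly in $r/t$. Because $t-s=r^2/2t+r^4/8t^3+\dots$, the diffusive Gaussian $(2\pi t)^{-3/2}e^{-r^2/2t}$ is recovered only for $r\ll t^{3/4}$. At fixed $0<r/t<1$ it overestimates the density by a factor that grows exponentially in time.

These formulas apply directly to an expanding cloud that is initially small compared with $\ell_s$ and has an isotropic momentum distribution $\mathcal N(k)$. The atoms in the window (\ref{window}) contribute the density
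\begin{equation}
n(\bR,t)=\int d^3k\,\frac{\mathcal N(k)}{\ell_s^3}\,P\!\left(\frac R{\ell_s},\frac t{\tau_s}\right),\qquad\ell_s=\frac{\hbar k\tau_s}{m},
\end{equation}
in physical units. The same function $P$ and the same time $\tau_s$ serve for every $k$.

\section{Conclusions}\label{Conc}

We have solved the Boltzmann equation of matter waves in a $\mathrm{sinc}^2$ speckle for all $k\xi\le1$. The solution gives the angle-resolved Green function, every discrete relaxation mode and the density profile at all times. The scattering time, anisotropy factor and diffusion constant studied earlier are contained in its lowest moments. The profile has a ballistic front and non-Gaussian wings, and the diffusion mode disappears at $q\ell_s=1$.

For a general illumination we have found the low-energy diffusion tensor in closed form, together with two-sided bounds at finite energy. The mean anisotropy factor is always $1/3$, and Eq.~(\ref{sum}) characterizes the low-energy diffusion anisotropies that can be engineered with monochromatic light.

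All these results concern the FBA and the ladder diagrams. They do not include higher Born orders or interference corrections, and the full propagator has been obtained only for the $\mathrm{sinc}^2$ speckle. Since reciprocity relates the maximally crossed diagrams to the ladder, Eq.~(\ref{green}) is a natural starting point for treating weak localization beyond the diffusion approximation.

\end{document}
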